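\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\title{Chain duality over a complex\\ without computing the double dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\textup{-mod}}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that both of Ranicki's categories of
chain complexes over a finite simplicial complex have a chain duality. The
issue is whether a certain map $e_C : T^2C \to C$ is a chain homotopy
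equivalence. We compute neither $T^2C$ nor $e_C$. One filtration shows that
$T$ is bijective on homotopy classes of maps, and Yoneda's Lemma does the
rest.
\end{abstract}

\section{Introduction}

The surgery theory of Browder, Novikov, Sullivan, and Wall \cite{Wall} places
the manifold structures on a homotopy type in an exact sequence. Ranicki
\cite{bluebook} gave an algebraic model for the topological version of this
sequence, in which the surgery obstruction map becomes an assembly map. The
source of that map is the $L$-theory of chain complexes based over a
simplicial complex $K$. For this $L$-theory to be defined, each such complex
$C$ must have a dual $TC$, and a canonical map $e_C : T^2C \to C$ must be a
chain homotopy equivalence. This is Proposition 5.1 of \cite{bluebook}, where
the last point is not fully proved.

Adams-Florou and Macko \cite[Section 5]{AM} supplied a proof, in the wider
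setting of ball complexes and general coefficient categories. Davis and Rovi
\cite{DR} gave a geometric one. They rewrite $T^2C$ as a triple tensor
product, trace $e_C$ through this identification, and recognize the
augmentation of the dual cell decomposition of $K$. The shortest proof we know
is that of Connolly \cite[Section 5]{Con}, written for the first of the two
categories in Theorem \ref{main}. He describes $T^2C$ so that $e_C$ is an
evaluation map, and quotes Ranicki's criterion
\cite[Proposition 4.7]{bluebook} that a based chain map is an equivalence when
its diagonal blocks are. He then computes these blocks for a complex supported
on one simplex, and inducts on the support. For analogues in stable
$\infty$-categories, see \cite[Lecture 19]{Lurie} and \cite{CDH}.

We study instead what a single application of $T$ does to morphisms. Up to
transposition it sends $f$ to $\id \otimes f$, and a direct comparison of two
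Hom complexes shows that this is bijective on homotopy classes. It follows
formally that $e_C$ is an equivalence. We therefore need no description of
$T^2C$ and no formula for $e_C$. Since Hom complexes are complexes of abelian
groups, we also need neither Ranicki's criterion nor an embedding in an abelian
category. Only the contractibility of an interval of faces and the five lemma
remain from Connolly's argument, and the two categories are treated at once.

The ingredients have precedents. The duality is Ranicki's, and we use the
formulation and signs of \cite{DR}. Lemma \ref{criterion} is a case of the fact
that a fully faithful right adjoint has invertible counit
\cite[Section IV.3]{ML}. Lemma \ref{interval} is classical, and versions of it
are used in \cite[Section 2]{AM} and \cite[Section 3]{Con}. The functor $S$
below is a based form of the passage between cellular sheaves and cosheaves,
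which is a derived equivalence by work of Schneider \cite{Sch}, Curry
\cite{Cur}, and Aoki \cite{Aoki}; Aoki shows that a vanishing condition on
intervals is exactly what that equivalence requires. Checking full
faithfulness piece by piece is also a standard device in derived categories.
What we add is the shorter route to Ranicki's theorem. Our proof relies on none
of these results.

The paper is arranged as follows. Section \ref{sec:CD} recalls chain duality
and gives the formal criterion. Section \ref{sec:based} defines the two
categories. Section \ref{sec:S} contains the filtration argument. Section
\ref{sec:proof} constructs $(T,\tau)$ and deduces the following statement,
which is the main theorem of \cite{DR}.

\begin{theorem} \label{main}
For every finite simplicial complex $K$, both
$$
(\ch(\Z(K^{\op})\Mod),T,\tau) \quad\text{and}\quad (\ch(\Z(K)\Mod),T,\tau)
$$
are additive categories with chain duality.
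\end{theorem}

\section{Chain duality} \label{sec:CD}

Write $\ch(\A)$ for the category of bounded chain complexes in an additive
category $\A$. For $C,D \in \ch(\A)$, the graded maps from $C$ to $D$ form a
complex of abelian groups $\Hom_\A(C,D)$, with
$$
d(f) = d_D \circ f - (-1)^{|f|} f \circ d_C .
$$
Its homology in degree zero is the group of homotopy classes of chain maps.
For tensor products of complexes of abelian groups we use the usual signs
$$
d(x \otimes y) = dx \otimes y + (-1)^{|x|} x \otimes dy, \qquad
(\id \otimes f)(x \otimes y) = (-1)^{|f||x|} x \otimes f(y).
$$
With these signs, $f \mapsto \id \otimes f$ is a chain map of Hom complexes.

\begin{definition}[{\cite[Section 2]{DR}}]
Let $T$ be a contravariant additive functor from $\ch(\A)$ to itself, and let
$$
\tau_{C,D} : \Hom_\A(TC,D) \to \Hom_\A(TD,C)
$$
be chain maps, natural in $C$ and $D$, with
$\tau_{D,C} \circ \tau_{C,D} = \id$. The pair $(T,\tau)$ is called a
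{\em chain duality functor}. It is a {\em chain duality} if, for every $C$, the
chain map
$$
e_C := \tau_{C,TC}(\id_{TC}) : T^2C \to C
$$
is a chain homotopy equivalence.
\end{definition}

\begin{lemma} \label{criterion}
A chain duality functor $(T,\tau)$ is a chain duality provided that, for all
$C$ and $D$, the assignment $f \mapsto Tf$ induces a bijection
$$
H_0\Hom_\A(C,D) \to H_0\Hom_\A(TD,TC).
$$
\end{lemma}

\begin{proof}
For a chain map $f : C \to D$, naturality gives
$$
\tau_{D,TC}(Tf) = f \circ \tau_{C,TC}(\id_{TC}) = f \circ e_C .
$$
Since $\tau_{D,TC}$ is an isomorphism of complexes, $f \mapsto f e_C$ is
therefore a bijection $H_0\Hom_\A(C,D) \to H_0\Hom_\A(T^2C,D)$. Surjectivity
for $D = T^2C$ gives a chain map $g : C \to T^2C$ with $g e_C \simeq \id$. Then
$(e_C g) e_C \simeq e_C$, so injectivity for $D = C$ gives $e_C g \simeq \id$.
\end{proof}

\section{$K$-based chain complexes} \label{sec:based}

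\begin{definition}
Let $P$ be a finite poset. An object of $\Z(P)\Mod$ is a finitely generated
free abelian group with a decomposition $M = \bigoplus_{\sigma \in P} M(\sigma)$.
Put
$$
[M](\sigma) = \bigoplus_{\alpha \leq \sigma} M(\alpha).
$$
A morphism $f : M \to N$ is a homomorphism such that
$f(M(\sigma)) \subset [N](\sigma)$ for every $\sigma$. We write $\Hom_P$ for
the Hom complexes of this category.
\end{definition}

Let $C \in \ch(\Z(P)\Mod)$. Then $[C](\sigma)$ is a subcomplex of $C$. For
$\alpha \leq \sigma$ it has the quotient complex
$$
C[\alpha,\sigma] = \bigoplus_{\alpha \leq \rho \leq \sigma} C(\rho),
$$
whose differential consists of the components of $d_C$ between the displayed
summands. In particular $C(\sigma) = C[\sigma,\sigma]$ is a complex. As $P$ and
$P^{\op}$ have the same intervals, we use the notation $C[\alpha,\sigma]$ for
complexes over $P^{\op}$ too.

The dual complex $C^{-*} = \Hom_\Z(C,\Z)$ is based by
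$C^{-*}(\sigma) = C(\sigma)^{-*}$. Transposing a triangular matrix reverses the
order, so dualizing takes complexes over $P$ to complexes over $P^{\op}$, and
conversely. It preserves chain homotopy, and it is its own inverse up to the
natural isomorphism
\begin{equation} \label{bidual}
C \xrightarrow{\cong} (C^{-*})^{-*}, \qquad
x \mapsto \big(\phi \mapsto (-1)^{|x|}\phi(x)\big).
\end{equation}
Hence dualizing is bijective on homotopy classes of chain maps.

Now let $K$ be a finite simplicial complex, viewed as the poset of its nonempty
simplices under inclusion, and let $\Delta K$ be its oriented simplicial chain
complex. For the rest of the paper,
$$
(P,V) = (K^{\op},\Delta K) \qquad\text{or}\qquad (P,V) = (K,\Delta K^{-*}),
$$
and {\em inequalities between simplices always refer to the order of $P$}. In
both cases $V \in \ch(\Z(P^{\op})\Mod)$, and $V(\sigma)$ is a single copy of
$\Z$, generated by the simplex $\sigma$ or by its dual cochain.

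\begin{lemma} \label{interval}
If $\alpha < \sigma$, then $V[\alpha,\sigma]$ is a contractible complex of
abelian groups.
\end{lemma}

\begin{proof}
Name the two simplices $\mu \subsetneq \nu$, and choose a vertex $w$ of $\nu$
outside $\mu$. The augmented chain complex of $\nu$ is contracted by the cone
operator
$\langle v_0,\dots,v_n \rangle \mapsto \langle w,v_0,\dots,v_n \rangle$.
This operator and the boundary both preserve the span of the faces that do not
contain $\mu$, the empty face included. So the quotient by that span is
contractible. The complex $V[\alpha,\sigma]$ is this quotient or its dual.
\end{proof}

\section{The filtration} \label{sec:S}

\begin{definition}
For $C \in \ch(\Z(P)\Mod)$, define $SC \in \ch(\Z(P^{\op})\Mod)$ by
$$
SC = \bigoplus_{\alpha \leq \sigma} V(\sigma) \otimes C(\alpha)
\ \subset\ V \otimes C,
\qquad SC(\sigma) = V(\sigma) \otimes [C](\sigma).
$$
For $f \in \Hom_P(C,D)$, let $Sf : SC \to SD$ be the restriction of
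$\id_V \otimes f$.
\end{definition}

This makes sense because $d_V$ never lowers $\sigma$, while $d_C$ and $f$ never
raise $\alpha$. Thus $S$ is an additive functor. In the notation of \cite{DR},
$SC = V \otimes_{\Z(P]} [C]$.

\begin{proposition} \label{ff}
For all $C,D \in \ch(\Z(P)\Mod)$, the chain map
$$
S : \Hom_P(C,D) \to \Hom_{P^{\op}}(SC,SD)
$$
induces an isomorphism on homology.
\end{proposition}

\begin{proof}
An element of the source is an arbitrary family of graded maps
$C(\alpha) \to [D](\alpha)$. An element of the target is an arbitrary family of
graded maps $V(\rho) \otimes C(\alpha) \to SD(\sigma)$, indexed by the triples
$\alpha \leq \rho \leq \sigma$. Collect the terms with the same $\alpha$ and
$\sigma$. As graded groups, the source is then $\bigoplus_\alpha A_\alpha$ and
the target is $\bigoplus_{\alpha \leq \sigma} B_{\alpha\sigma}$, where
\begin{align*}
A_\alpha &= \Hom_\Z\big(C(\alpha),\ [D](\alpha)\big), \\
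B_{\alpha\sigma} &= \Hom_\Z\big(V[\alpha,\sigma] \otimes C(\alpha),\
V(\sigma) \otimes [D](\sigma)\big).
\end{align*}

Precomposition with $d_C$ or $d_{SC}$ never lowers $\alpha$, and the latter
fixes $\sigma$. Postcomposition with $d_D$ or $d_{SD}$ fixes $\alpha$, and the
latter never lowers $\sigma$. The components of the differentials that change
no index are the usual differentials of the Hom complexes $A_\alpha$ and
$B_{\alpha\sigma}$. Finally, $S$ sends $A_\alpha$ into
$\bigoplus_{\sigma \geq \alpha} B_{\alpha\sigma}$, and its component
$A_\alpha \to B_{\alpha\alpha}$ is $f \mapsto \id_{V(\alpha)} \otimes f$.

Let $r = \pm\dim$, with the sign that makes $r$ strictly increasing on $P$.
Give $A_\alpha$ the weight $2r(\alpha)$ and $B_{\alpha\sigma}$ the weight
$r(\alpha) + r(\sigma)$. By the preceding paragraph, the summands of weight at
least $k$ form a subcomplex on each side, and $S$ respects these finite
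filtrations. The associated graded map is the map of direct sums of complexes
$$
\bigoplus_\alpha A_\alpha \xrightarrow{\ (\id \otimes -,\ 0)\ }
\bigoplus_\alpha B_{\alpha\alpha} \ \oplus\
\bigoplus_{\alpha < \sigma} B_{\alpha\sigma}.
$$
Each $A_\alpha \to B_{\alpha\alpha}$ is an isomorphism, since
$V[\alpha,\alpha] = V(\alpha)$ is a single copy of $\Z$. Each
$B_{\alpha\sigma}$ with $\alpha < \sigma$ is contractible, by Lemma
\ref{interval}. So the associated graded map is an isomorphism on homology, and
by the five lemma so is $S$.
\end{proof}

\section{$K$-based chain duality} \label{sec:proof}

\begin{definition}
The contravariant additive functor $T$ from $\ch(\Z(P)\Mod)$ to itself is given
on complexes and chain maps by
$$
TC = (SC)^{-*}, \qquad Tf = (Sf)^{-*}.
$$
\end{definition}

To define $\tau$, recall that for bounded complexes $X$ and $D$ of finitely
generated free abelian groups, the slant product is a natural isomorphism of
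complexes
\begin{equation} \label{slant}
X \otimes D \xrightarrow{\cong} \Hom_\Z(X^{-*},D), \qquad
x \otimes y \mapsto \big(\phi \mapsto (-1)^{|x||y|+|x|}\phi(x)\,y\big).
\end{equation}
Take $X = SC$. The subcomplex $\Hom_P(TC,D)$ of the right side consists of the
maps that send each $SC(\sigma)^{-*}$ into $[D](\sigma)$. So \eqref{slant}
restricts to a natural isomorphism of complexes
$$
\Hom_P(TC,D) \ \cong\
\bigoplus_\sigma V(\sigma) \otimes [C](\sigma) \otimes [D](\sigma)
\ \subset\ V \otimes C \otimes D.
$$
The switch $v \otimes x \otimes y \mapsto (-1)^{|x||y|} v \otimes y \otimes x$
is a natural chain map, and switching twice is the identity. It carries the
displayed subcomplex to the one with $C$ and $D$ interchanged, and so defines
$$
\tau_{C,D} : \Hom_P(TC,D) \to \Hom_P(TD,C).
$$
Thus $(T,\tau)$ is a chain duality functor. For $P = K^{\op}$ and $P = K$ these
are the two pairs defined in \cite[Section 6]{DR}.

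\begin{proof}[Proof of Theorem \ref{main}]
The functor $S$ is bijective on homotopy classes of chain maps by Proposition
\ref{ff}, and so is dualizing, by Section \ref{sec:based}. Hence so is their
composite $T$. By Lemma \ref{criterion}, $(T,\tau)$ is a chain duality.
\end{proof}

\begin{remark}
The same proof applies to finitely generated free left modules over a ring $R$
with involution. Keep $V$ over $\Z$, replace $\Hom_\Z$ by $\Hom_R$, put
$C^{-*} = \Hom_R(C,R)$, and tensor two $R$-complexes over $R$, using the
involution to change sides. In \eqref{bidual} and \eqref{slant}, replace
$\phi(x)$ by $\overline{\phi(x)}$.
\end{remark}

\end{document}
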